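\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem*{Add}{Addendum}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\newtheorem{Def}[Lm]{Definition}

\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\title{Non-hyperbolic ergodic measures in homoclinic classes:\\ a proof by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'\i az and Gorodetski showed that, for a $C^1$-generic diffeomorphism, a homoclinic class with saddles of two different indices carries an ergodic measure with uncountable support and a zero Lyapunov exponent. We give a short proof of this theorem, for each exponent between the two indices. Ergodicity and the vanishing of the exponent come together from a category argument in the space of pairs (diffeomorphism, measure). The proof needs no blenders, no shadowing criterion for ergodicity, and no estimate on the decay of exponents.
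\end{abstract}

\section{Introduction}

Uniformly hyperbolic diffeomorphisms are not dense \cite{AS}, and one would like to read the failure of hyperbolicity from the invariant measures. Let $M$ be a closed Riemannian manifold of dimension $d$. An ergodic measure $\mu$ of $f\in\Diff$ has Lyapunov exponents $\chi_1(\mu)\le\dots\le\chi_d(\mu)$, and it is called \emph{non-hyperbolic} when one of them vanishes. Such measures were built for open sets of skew products in \cite{GIKN} and of diffeomorphisms in \cite{KN}.

D\'\i az and Gorodetski \cite{DG} found them in a general setting. The \emph{homoclinic class} $H(P)$ of a hyperbolic periodic orbit $P$ is the closure of the set of points where $W^s(P)$ and $W^u(P)$ cross transversely. It is a transitive set, and it may contain saddles of different \emph{indices} (unstable dimensions). The purpose of this paper is to give a simpler proof of their result.

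\begin{Thm}[\cite{DG}]\label{t.main}
There is a residual set $\cS\subset\Diff$ with the following property. If $f\in\cS$ and a homoclinic class $H$ of $f$ contains two saddles of different indices, then $f$ has a non-hyperbolic ergodic measure whose support is an uncountable subset of $H$.
\end{Thm}

We also prove the sharper form stated in \cite{DG}.

\begin{Add}
If the two saddles have stable dimensions $s$ and $s+r$, then for each $j\in\{s+1,\dots,s+r\}$ the measure $\mu$ can be chosen with $\chi_j(\mu)=0$.
\end{Add}

Two methods have been used for this theorem. The first rests on the criterion of \cite{GIKN}: a limit of periodic measures is ergodic if each orbit shadows the previous one closely, outside a summable proportion of time. This proportion must be balanced against the decay of the exponent. In \cite{DG} the orbits are moreover kept in a fixed partially hyperbolic region, where new heterodimensional cycles are produced at each step by a blender. The same criterion underlies the later results on full support \cite{BDG}, on arbitrary non-hyperbolic classes \cite{CCGWY}, on multiple zero exponents \cite{WZ}, and on prescribed spectra \cite{DGWY}. The second method \cite{BBD} starts from the robust cycles of \cite{BD} and uses blenders to control Birkhoff averages at all scales. It gives robustness and positive entropy.

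Our starting point is a non-hyperbolic ergodic measure that is easy to obtain by perturbation, namely that of a periodic orbit $R$ with $\chi_j(R)=0$. Generic diffeomorphisms have no such orbit. However, being ergodic with $\chi_j=0$ amounts to countably many \emph{open} conditions on the pair (diffeomorphism, measure). Any one of them holds on a convex neighborhood $W$ of the measure of $R$, for all nearby diffeomorphisms. We split $R$ into two saddles whose $j$-th exponents have opposite signs. These saddles are robust, their measures lie in $W$, and they can be kept in the class. A cycle between them yields a new orbit with $\chi_j=0$. Its measure is almost a convex combination of theirs, so it still lies in $W$, and we can pass to the next condition. For a generic diffeomorphism this gives nested sets of measures that close down on the measure we want.

\subsubsection*{Sources and scope.}

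That ergodicity is a $G_\delta$ condition is classical \cite{Pa,Si}. It was applied to $C^1$-generic homoclinic classes in \cite{ABC}, where it leads to hyperbolic measures. Exponents of limit measures are controlled through finite-time quantities in \cite{CCGWY,WZ}. The idea of creating from a cycle a non-hyperbolic periodic orbit whose strong manifolds tie it to the class is due to \cite{ABCDW}, building on \cite{BDP,BDPR}; see also \cite{DG,WZ}. We prove from scratch the soft version that we need. The new point is to use these orbits as the source of ergodicity, through the nested convex sets of Section~\ref{s.final}.

Besides standard ergodic theory and invariant manifold theory, we quote three generic properties, Hayashi's connecting lemma and Franks' lemma. All are stated in Section~\ref{s.generic}, and all already underlie \cite{DG}. We do not use the theorem of \cite{ABCDW} that the indices in a class form an interval. We do not address the refinements mentioned above (full support, entropy, robustness).

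\subsubsection*{Organization of the paper.}

Section~\ref{s.measures} gives the open conditions. Section~\ref{s.generic} lists the generic properties and creates cycles. Section~\ref{s.zero} produces an orbit with a zero exponent and splits it. Section~\ref{s.final} contains the category argument.

\subsubsection*{Standing notation}
\begin{itemize}
\item Diffeomorphisms carry the $C^1$ topology, and perturbations are arbitrarily small. The compact space $\cP$ of Borel probability measures on $M$ carries the weak$^*$ topology.
\item A periodic orbit $P$ has invariant measure $\mu_P$ and exponents $\chi_k(P)$. It has \emph{simple spectrum} if its $d$ exponents are distinct; the eigenvalues of its return map are then real. If $P$ is hyperbolic, $s(P)$ is its stable dimension and $P_g$ is its continuation for a nearby $g$.
\item An integer $j\in\{1,\dots,d\}$ is fixed until the last proof of the paper.
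\end{itemize}

\section{Open conditions for non-hyperbolic ergodic measures}\label{s.measures}

\begin{Lm}\label{l.open}
There are open sets $\cO_N\subset\Diff\times\cP$, $N\ge1$, such that an $f$-invariant measure $\mu$ is ergodic with $\chi_j(\mu)=0$ if and only if $(f,\mu)\in\cO_N$ for every $N$.
\end{Lm}

\begin{proof}
Let $(\varphi_i)_{i\ge1}$ be dense in the unit ball of $C^0(M)$, and let $\sigma_j(L)$ be the $j$-th smallest singular value of a linear map $L$. For any $(f,\mu)\in\Diff\times\cP$ put
\[
u_n(f,\mu)=\int\Bigg(\frac{|\log\sigma_j(D_xf^n)|}{n}
+\sum_{i\ge1}2^{-i}\,\bigg|\frac1n\sum_{k=0}^{n-1}\varphi_i(f^kx)-\int\varphi_i\,d\mu\bigg|\Bigg)\,d\mu(x).
\]
Each $u_n$ is continuous, so $\cO_N=\bigcup_{n\ge N}\{u_n<1/N\}$ is open. If $\mu$ is $f$-invariant, the theorems of Oseledets and Birkhoff and bounded convergence give
\[
\lim_{n\to\infty}u_n(f,\mu)=\int\Bigg(|\chi_j(x)|+\sum_{i\ge1}2^{-i}\,\bigg|\tilde\varphi_i(x)-\int\varphi_i\,d\mu\bigg|\Bigg)\,d\mu(x),
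\]
where $\chi_j(x)$ is the $j$-th exponent at $x$ and $\tilde\varphi_i$ is the time average of $\varphi_i$. The left side vanishes exactly when $(f,\mu)$ lies in every $\cO_N$. The right side vanishes exactly when $\mu$ is ergodic and $\chi_j(\mu)=0$.
\end{proof}

\section{Generic diffeomorphisms and cycles}\label{s.generic}

\subsection{Generic properties}

Recall that two points lie in the same \emph{chain recurrence class} if, for every $\varepsilon>0$, each can be joined to the other by an $\varepsilon$-pseudo-orbit.

\begin{Def}
Two hyperbolic periodic orbits $P,Q$ of $f$ are \emph{linked} if $P_g$ and $Q_g$ lie in the same chain recurrence class for all $g$ near $f$. They form a \emph{$j$-pair} $(P,Q)$ if, in addition, both have simple spectrum and $\chi_j(P)<0<\chi_j(Q)$.
\end{Def}

Being linked is an equivalence relation, and both notions persist under perturbation. A $j$-pair satisfies $s(Q)<j\le s(P)$.

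For each period, the pairs (diffeomorphism, hyperbolic periodic point) form a second countable space in which graphs of continuations are open. So we can fix \emph{countably many} continuations $(O_g)_{g\in\cU}$, each defined on an open set $\cU$, such that every hyperbolic periodic orbit of every $f$ equals $O_f$ for one of them.

There is a residual set $\cG\subset\Diff$ whose elements have the following properties.
\begin{description}
\item[G1)] All periodic orbits are hyperbolic (Kupka--Smale).
\item[G2)] The chain recurrence class of a periodic orbit $P$ is $H(P)$ \cite{BC}.
\item[G3)] If $H(P)\ne P$, then $H(P)$ contains a periodic orbit with simple spectrum that is homoclinically related to $P$, and so has the same stable dimension (\cite{BDP}; see \cite[Proposition 2.3]{ABCDW}).
\item[G4)] Two periodic orbits in the same chain recurrence class are linked.
\end{description}
Property G4 is well known and elementary. Given two of our continuations, the set of $g$ for which the two orbits lie in the same chain recurrence class is closed in their common domain. Its boundary there is nowhere dense, and we remove these countably many boundaries.

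\subsection{Creation of split cycles}

We use two classical perturbation lemmas.

\begin{Lm}[Hayashi \cite{H}; see also \cite{WX}]\label{l.hayashi}
If two hyperbolic saddle orbits $P,Q$ of $f$ lie in one transitive set, then $W^u(P_g)\cap W^s(Q_g)\neq\emptyset$ for some perturbation $g$ of $f$.
\end{Lm}

\begin{Lm}[Franks \cite{F}]\label{l.franks}
For every neighborhood $\cN$ of $f$ there are $\varepsilon>0$ and a neighborhood $\cN'$ of $f$ such that the following holds. Let $g\in\cN'$, let $\Sigma\subset M$ be finite, and let $L_z\colon T_zM\to T_{g(z)}M$, $z\in\Sigma$, be linear maps with $\|L_z-D_zg\|<\varepsilon$. Then some $h\in\cN$ coincides with $\exp_{g(z)}\circ L_z\circ\exp_z^{-1}$ near each $z\in\Sigma$.
\end{Lm}

This is the form given by Franks' bump function construction. We say that $h$ is \emph{linear near} $\Sigma$.

A \emph{cycle} of a $j$-pair $(P,Q)$ is a compact invariant set
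\[
\Lambda=P\cup Q\cup\orb(x)\cup\orb(y),\qquad x\in W^u(Q)\cap W^s(P),\quad y\in W^u(P)\cap W^s(Q).
\]
The points $x$ and $y$ are isolated in $\Lambda$. We denote by $B_x,B_y$ small disjoint closed balls centered at $x,y$ that contain no other point of $\Lambda$.

\begin{Def}
The cycle is \emph{split} if the diffeomorphism is linear near $P\cup Q$ and there is a dominated splitting $T_\Lambda M=E_1\oplus\dots\oplus E_d$ into line bundles, ordered from the most contracted to the most expanded, such that
\[
E^{ss}=E_1\oplus\dots\oplus E_{s(Q)}\qquad\text{and}\qquad E^{uu}=E_{s(P)+1}\oplus\dots\oplus E_d
\]
are uniformly contracted and uniformly expanded, respectively.
\end{Def}

\begin{Prop}\label{p.cycle}
If $(P,Q)$ is a $j$-pair of $f$, then $(P_g,Q_g)$ has a split cycle for some perturbation $g$ of $f$.
\end{Prop}

\begin{proof}
We make finitely many perturbations and keep the names $f,P,Q$.

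\emph{Step 1: a cycle.} Perturb $f$ into $\cG$. By G2, the linked orbits $P,Q$ lie in one homoclinic class, so Lemma~\ref{l.hayashi} lets us create an intersection of $W^u(Q)$ with $W^s(P)$. The dimensions of these manifolds add up to more than $d$, so we can make the intersection transverse, hence persistent. Perturb into $\cG$ again. The orbits are still linked, and G2 and Lemma~\ref{l.hayashi} now give an intersection of $W^u(P)$ with $W^s(Q)$. We have a cycle, with points $x,y$ and balls $B_x,B_y$.

\emph{Step 2: the lines.} By Lemma~\ref{l.franks} with $L_z=D_zf$, there is a perturbation $f'$ of $f$ that is linear near $P\cup Q$. Let $z\in\{x,y\}$. Local invariant manifolds vary continuously, so there are points $z^s,z^u$ close to $z$ with the following property. The forward $f'$-orbit of $z^s$ and the backward $f'$-orbit of $z^u$ stay close to the corresponding half-orbits of $z$ under $f$, and converge to the same periodic orbits as these. In particular they never return to $B_x\cup B_y$.

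Let $e_1,\dots,e_d$ be the eigenlines over $P\cup Q$, ordered by increasing exponent. Let $V_k\subset T_{z^s}M$ be the subspace whose high forward iterates are parallel, in the linearizing charts, to $e_1\oplus\dots\oplus e_k$. Let $U_k\subset T_{z^u}M$ be the subspace whose high backward iterates are parallel to $e_k\oplus\dots\oplus e_d$. Choose a diffeomorphism $h$ close to the identity and supported in $B_x\cup B_y$ such that, for both values of $z$,
\[
h(z^u)=z^s\qquad\text{and}\qquad V_k\cap Dh(U_{k+1})=\{0\}\quad(1\le k<d).
\]
The second requirement says that two flags are in general position, and it holds for a generic choice of $Dh(z^u)$.

The map $g=h\circ f'$ has a cycle $\Lambda$ through $x^s$ and $y^s$, and is linear near $P\cup Q$. The spaces $E_k(z^s)=V_k\cap Dh(U_k)$ are lines that span $T_{z^s}M$. Since $E_k(z^s)$ lies in $V_k$ and not in $V_{k-1}$, its forward iterates tend to $e_k$. Since it lies in $Dh(U_k)$ and not in $Dh(U_{k+1})$, so do its backward iterates. These iterates and the eigenlines therefore form a continuous invariant splitting $E_1\oplus\dots\oplus E_d$ over $\Lambda$.

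\emph{Step 3: domination.} Let $\pi$ be a common period of $P$ and $Q$, and put $a_k=\|Dg^\pi|_{E_k}\|$. For some $\lambda<1$ we have on $P\cup Q$
\[
a_k<\lambda a_{k+1}\ \ (k<d),\qquad a_k<\lambda\ \ (k\le s(Q)),\qquad a_k>\lambda^{-1}\ \ (k>s(P)).
\]
By continuity these inequalities hold at all but finitely many points of $\Lambda$, and an orbit visits each exceptional point at most once. So the cycle is split.
\end{proof}

\section{Generation and splitting of orbits with a zero exponent}\label{s.zero}

The following proposition is all that we need from perturbation theory.

\begin{Prop}\label{p.main}
Let $(P,Q)$ be a $j$-pair of $f$, and let $W\subset\cP$ be a convex open set containing $\mu_P$ and $\mu_Q$. Then some perturbation $g$ of $f$ has a periodic orbit $R$ such that
\begin{description}
\item[(1)] $\chi_j(R)=0$ and $\mu_R\in W$;
\item[(2)] there are diffeomorphisms $g_n\to g$ with $j$-pairs $(P_n,Q_n)$, linked to $P_{g_n}$, such that $\mu_{P_n}$ and $\mu_{Q_n}$ both tend to $\mu_R$.
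\end{description}
\end{Prop}

By Proposition~\ref{p.cycle}, we may assume in the rest of this section that $(P,Q)$ has a split cycle $\Lambda$ for $f$.

\subsection{Periodic orbits near a split cycle}

We recall the persistence of partial hyperbolicity (see \cite{HPS} and \cite[Appendix B]{BDV}). There are neighborhoods $V$ of $\Lambda$ and $\cV$ of $f$ such that, for $g\in\cV$, the maximal invariant set $\Lambda_g$ of $g$ in $V$ has a dominated splitting into lines $E_k(g,z)$, with $E^{ss}$ contracted and $E^{uu}$ expanded. Each $z\in\Lambda_g$ has local strong stable and unstable manifolds $W^{ss}_\loc(g,z)$ and $W^{uu}_\loc(g,z)$ tangent to these two bundles. The lines, and these discs in the $C^1$ topology, depend continuously on $(g,z)$. By domination, a periodic orbit $R\subset\Lambda_g$ has simple spectrum and
\begin{equation}\label{e.exp}
\chi_j(R)=\int\log\|Dg|_{E_j(g,z)}\|\,d\mu_R(z).
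\end{equation}

\begin{Lm}\label{l.link}
After shrinking $\cV$, there is $\delta>0$ with the following property. If $g\in\cV$ and $R$ is a periodic orbit of $g$ at Hausdorff distance less than $\delta$ from $\Lambda$, then $R$ has simple spectrum and, if hyperbolic, is linked to $P_g$.
\end{Lm}

\begin{proof}
Fix $p\in P$ and $q\in Q$. The disc $W^{uu}_\loc(f,p)$ crosses $W^s(P)$ transversely at $p$, and $W^{ss}_\loc(f,q)$ crosses $W^u(Q)$ transversely at $q$. For small $\delta$, the orbit $R$ lies in $\Lambda_g$ and has points $z,z'$ that are $\delta$-close to $p,q$. If $\cV$ and $\delta$ are small enough, continuity gives
\[
W^{uu}_\loc(g,z)\cap W^s(P_g)\ne\emptyset\qquad\text{and}\qquad W^{ss}_\loc(g,z')\cap W^u(Q_g)\ne\emptyset .
\]
So one orbit goes from $Q_g$ to $R$ and another from $R$ to $P_g$. Since $P$ and $Q$ are linked, we may assume that $P_g$ and $Q_g$ lie in one chain recurrence class for all $g\in\cV$. Then $R$ lies in it too. If $R$ is hyperbolic, the same argument applies to its continuations, so $R$ is linked to $P_g$.
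\end{proof}

\subsection{Closing the cycle}

Let $t\in(0,1)$ solve $t\chi_j(P)+(1-t)\chi_j(Q)=0$, and put $\nu=t\mu_P+(1-t)\mu_Q$.

\begin{Lm}\label{l.close}
There are diffeomorphisms $f_n\to f$ with periodic orbits $R_n$ such that $f_n$ is linear near $R_n$, $\chi_j(R_n)=0$, $\mu_{R_n}\to\nu$, and $R_n\to\Lambda$ in the Hausdorff metric.
\end{Lm}

\begin{proof}
Let $\pi$ be a common period of $P$ and $Q$. In the chart at a point of $P$, the map $f^\pi$ is a hyperbolic linear map $A$. Take iterates $x^+=f^a(x)$ and $y^-=f^{-b}(y)$ close to the origin, in the stable and the unstable space of $A$ respectively. The points
\[
A^ix^++A^{i-n}y^-,\qquad 0\le i\le n,
\]
form a piece of orbit of $f^\pi$. Fill in the intermediate iterates of $f$, and add $a$ iterates at the start and $b$ at the end. We get an orbit segment of $f$ of length $n\pi+a+b$. As $n\to\infty$, its first half becomes uniformly close to the forward orbit of $x$, and its second half to the backward orbit of $y$. So its first point tends to $x$, its last point tends to $y$, and for large $n$ no other point of it lies in $B_x\cup B_y$.

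In the same way, there is a segment of length $m_n\pi+O(1)$ that goes from near $y$ to near $x$ by way of $Q$. We choose the integers $m_n$ with $n/(n+m_n)\to t$.

Take diffeomorphisms $h_n\to\mathrm{id}$, supported in $B_x\cup B_y$, that send the last point of each segment to the first point of the other. For $h_n\circ f$ the two segments close up into a periodic orbit $R_n$, and $R_n\to\Lambda$. The two segments equidistribute towards $\mu_P$ and $\mu_Q$, so $\mu_{R_n}\to\nu$. By \eqref{e.exp} and the continuity of $E_j$, the $j$-th exponent $c_n$ of $R_n$ for $h_n\circ f$ tends to $t\chi_j(P)+(1-t)\chi_j(Q)=0$.

Finally, use Lemma~\ref{l.franks} to multiply the derivative by the scalar $e^{-c_n}$ at every point of $R_n$. This subtracts $c_n$ from all the exponents and gives $f_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}

Since $W$ is convex, $\nu\in W$. Take $g=f_m$ and $R=R_m$ from Lemma~\ref{l.close}, with $m$ so large that $g\in\cV$, $\mu_R\in W$, and $R$ is at Hausdorff distance less than $\delta$ from $\Lambda$. This gives (1).

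By Lemma~\ref{l.link}, $R$ has simple spectrum. So the return map at a point of $R$, which is linear in a chart, has an eigenvalue $\pm1$ and no other eigenvalue of modulus one. A small segment of the corresponding eigenline consists of periodic points, of the same or twice the period, with the same exponents as $R$. Among their orbits choose $Q_n\neq R$ with $Q_n\to R$ and $\mu_{Q_n}\to\mu_R$, and put $P_n=R$.

Use Lemma~\ref{l.franks} to multiply the derivative of $g$ by $e^{-1/n}$ along $P_n$ and by $e^{1/n}$ along $Q_n$. We obtain $g_n\to g$ for which
\[
\chi_j(P_n)=-1/n<0<1/n=\chi_j(Q_n).
\]
For large $n$ both orbits are hyperbolic and satisfy the hypotheses of Lemma~\ref{l.link}. So they have simple spectrum and are linked to $P_{g_n}$, hence to each other. This gives (2). \qed

\section{Final construction}\label{s.final}

Let $\cW$ be a countable basis of $\cP$ made of convex open sets, with $\cP\in\cW$. For instance, take the finite intersections of sets $\{\mu: \alpha<\int\varphi_i\,d\mu<\beta\}$ with $\alpha,\beta$ rational. Fix one of our continuations $(O_g)_{g\in\cU}$. For $W\in\cW$ and $N\ge1$ define
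\begin{align*}
\cZ(W)&=\{g\in\cU:\ g\text{ has a $j$-pair linked to $O_g$ with both measures in }W\},\\
\cZ_N(W)&=\bigcup_{W'\in\cW,\ W'\subset W}\big\{g\in\cZ(W'):\ \{g\}\times\overline{W'}\subset\cO_N\big\},
\end{align*}
where $\cO_N$ is given by Lemma~\ref{l.open}. The set $\cZ(W)$ is open and contains $\cZ_N(W)$.

\begin{Prop}\label{p.dense}
The set $\cZ_N(W)$ is open and dense in $\cZ(W)$.
\end{Prop}

\begin{proof}
It is open because $\cZ(W')$ and $\cO_N$ are open and $\overline{W'}$ is compact.

Let $f\in\cZ(W)$, with $j$-pair $(P,Q)$. Take $g$, $R$ and $g_n$ from Proposition~\ref{p.main}, with $g$ so close to $f$ that $P_g$ is linked to $O_g$. The measure $\mu_R$ is ergodic and its $j$-th exponent vanishes, so $(g,\mu_R)\in\cO_N$. Hence there are a neighborhood $\cN$ of $g$ and a set $W'\in\cW$ with
\[
\mu_R\in W'\subset W\qquad\text{and}\qquad\cN\times\overline{W'}\subset\cO_N .
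\]
By (2) of Proposition~\ref{p.main}, $g_n\in\cN\cap\cZ(W')\subset\cZ_N(W)$ for large $n$. These diffeomorphisms can be taken arbitrarily close to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} and of the Addendum]
The sets $\cZ(W)\setminus\cZ_N(W)$ are nowhere dense. There are countably many of them as $W$, $N$, $j$ and the continuation vary. Remove them all from $\cG$, and call the remaining residual set $\cS$.

Let $f\in\cS$, let $H$ be a homoclinic class of $f$ containing saddles of stable dimensions $s$ and $s+r$, and let $s<j\le s+r$. By G2, $H$ is a chain recurrence class, and it is the homoclinic class of each of the two saddles. By G3, it contains orbits $P,Q$ with simple spectrum such that $s(P)=s+r$ and $s(Q)=s$. By G4, $(P,Q)$ is a $j$-pair. Choose a continuation with $O_f=P$. Then $f\in\cZ(\cP)$.

By the definition of $\cS$, whenever $f$ belongs to $\cZ(W)$ it belongs to every $\cZ_N(W)$. Starting from $W_0=\cP$, we therefore find inductively sets $W_0\supset W_1\supset W_2\supset\cdots$ in $\cW$ such that
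\[
f\in\cZ(W_N)\qquad\text{and}\qquad\{f\}\times\overline{W_N}\subset\cO_N\qquad\text{for all }N\ge1 .
\]
Each $W_N$ contains the measure $\mu_N$ of a periodic orbit of $f$ linked to $P$, and this orbit lies in $H$. Let $\mu$ be a limit point of $(\mu_N)$. It is $f$-invariant and supported in $H$. It belongs to every $\overline{W_N}$, so $(f,\mu)\in\cO_N$ for every $N$. By Lemma~\ref{l.open}, $\mu$ is ergodic and $\chi_j(\mu)=0$.

If the support of $\mu$ were countable, $\mu$ would have an atom. Being ergodic, it would then be the measure of a periodic orbit with a zero exponent, which G1 forbids.
\end{proof}

\end{document}
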